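\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\qP}{\mathsf P}\newcommand{\qE}{\mathsf E}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mott hopping in an external field]{Scaling limits for one-dimensional Mott variable-range hopping in an external field of arbitrary strength}
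\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the annealed scaling limit of the one-dimensional Mott random walk on a Poisson process of any intensity $\rho$, in a field $\lambda$ that is either constant or vanishes more slowly than the inverse of the spatial scale. Jumps of every length and energy marks are included. If $\alpha=\rho/(1-\lambda)$ is below one, the limit is an inverse $\alpha$-stable subordinator. Otherwise it is linear, and the fluctuations are stable, Gaussian or, in a crossover regime, a sum of the two. For a constant field this gives all five regimes of the Kesten--Kozlov--Spitzer theorem. The result extends a theorem of Croydon, Fukushima and Junk, in which $\rho<1$ and the field is inversely proportional to the spatial scale. The proof rests on a Green function estimate that is uniform in the field.
\end{abstract}

\maketitle
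\tableofcontents

\section{Introduction}

\subsection{Definition of the model}
Variable-range hopping was proposed by Mott \cite{Mott} to describe electrons moving between localised states in a disordered solid. In one dimension, large gaps between the states obstruct this motion. An external field pushes the electron against such a gap, and also makes the gap easier to cross. This article describes the combined effect at large scales.

We use the model of Croydon, Fukushima and Junk \cite{CFJ}. Let $\omega=\{\cdots<\omega_{-1}<\omega_0=0<\omega_1<\cdots\}$ be a Poisson process of intensity $\rho>0$ with a point added at the origin, and attach independent, identically distributed marks $(E_i)_{i\in\Z}$ to its points. The law of this environment is $\bP$. Given a symmetric measurable $U\colon\R^2\to[0,1]$, $\beta\ge0$ and $\lambda\in[0,1)$, set
\[
c(\omega_i,\omega_j):=e^{-|\omega_i-\omega_j|-\beta U(E_i,E_j)+\lambda(\omega_i+\omega_j)},\qquad c(x):=\sum_{y\in\omega}c(x,y),
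\]
where the sum includes $y=x$. The Mott random walk $X$ has generator
\[
\mathcal Lf(x)=\sum_{y\in\omega}\frac{c(x,y)}{c(x)}\bigl(f(y)-f(x)\bigr).
\]
Its quenched law from $x$ is $\qP_x$, and $\PP^{\beta,\lambda}:=\bE\,\qP_0(\cdot)$ is its annealed law on the Skorohod space $D([0,\infty),\R)$.

\subsection{Weak fields and constant fields}
Without a field, the walk is diffusive if $\rho>1$ and sub-diffusive otherwise \cite{CF}. The main theorem of \cite{CFJ} says that, if $\rho<1$ and $\lambda=a/n$, then $n^{-1}X_{n^{1+1/\rho}t}$ converges to a generalised diffusion whose scale function is a tilted stable subordinator. Later work treated a more severe blocking regime \cite{CFJ2} and aging for nearest-neighbour conductances \cite{CKS}, again in a weak field.

Less is known for a constant field. Faggionato, Gantert and Salvi \cite{FGS} showed that, for renewal environments, the speed is positive exactly when $\bE e^{(1-\lambda)\omega_1}<\infty$. They assume that the gaps are bounded away from zero, which excludes the Poisson process. For the simplified model with nearest-neighbour jumps and no marks, Berger and Salvi \cite{BS} found the sub-ballistic exponent, which here equals $\rho/(1-\lambda)$. In \cite{BS2} they obtained an inverse stable limit for biased i.i.d.\ nearest-neighbour conductances, and noted that their method would apply to the simplified Mott model too. We know of no scaling limit in the zero-speed phase, and no fluctuation theorem, for the full model beyond the weak-field regime.

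\subsection{The main result}
Throughout, $n$ is the spatial scale, and need not be an integer.

\begin{theorem}\label{thm:main}
Let $\rho>0$ and $\beta\ge0$, and let $\lambda_n\in(0,1)$ satisfy $\lambda_n\to\lambda_\infty\in[0,1)$ and $n\lambda_n\to\infty$. Put $\alpha_n:=\rho/(1-\lambda_n)$ and $\alpha_\infty:=\rho/(1-\lambda_\infty)$. With the notation defined below, the following hold under $\PP^{\beta,\lambda_n}$.
\begin{itemize}
\item[(a)] If $\alpha_\infty<1$, then $(n^{-1}X_{s_nt})_{t\ge0}$ converges weakly in $D([0,\infty),\R)$ to the inverse of the subordinator $\cS^{\alpha_\infty}$.
\item[(b)] If $\alpha_\infty\ge1$, there are deterministic $a_n$ and $b_n=o(a_n)$ such that $n^{-1}X_{a_nt}\to t$ locally uniformly in probability, and
\[
\Bigl(\frac{a_n}{b_n}\bigl(t-n^{-1}X_{a_nt}\bigr)\Bigr)_{t\ge0}\longrightarrow(\Xi_t)_{t\ge0}
\]
in finite-dimensional distributions. If $\alpha_\infty\ge2$, then $\Xi=B$. If $\alpha_\infty<2$, then $b_n=s_n+\sigma_n$, and the last convergence holds along any subsequence on which $s_n/b_n$ has a limit $\vartheta$, with $\Xi=\vartheta\cS^{\alpha_\infty}+(1-\vartheta)B$. The time scale satisfies
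\begin{equation}\label{eq:an}
a_n=\frac n{v(\lambda_n)}\quad\text{if }\alpha_\infty>1,\qquad
a_n\sim\rho\Lambda(\lambda_\infty)\frac n{\lambda_n}\int_1^nu^{1/\alpha_n-2}\,\dd u\quad\text{if }\alpha_\infty=1.
\end{equation}
\end{itemize}
\end{theorem}

Here $B$ is a standard Brownian motion. For $\alpha\in(0,2)$, $\cS^\alpha$ is an independent L\'evy process with no Gaussian part and L\'evy measure $\alpha x^{-\alpha-1}\one_{\{x>0\}}\dd x$. It is a driftless subordinator if $\alpha<1$, is compensated by the function $x\wedge1$ if $\alpha=1$, and is centred if $\alpha>1$. To define the scales, put $\alpha=\rho/(1-\lambda)$ and
\[
V^\lambda:=\sum_{j,k\le0}c(\omega_j,\omega_k),\qquad
\chi^\lambda:=\Bigl(\sum_{j\le0<k}e^{(1+\lambda)\omega_j-(1-\lambda)(\omega_k-\omega_1)-\beta U(E_j,E_k)}\Bigr)^{-1}.
\]
The first variable is the mass behind the gap $[\omega_0,\omega_1]$. The second is the long-range correction to the resistance of this gap that was introduced in \cite{CFJ}. Then
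\[
\Lambda(\lambda):=\Gamma(1+\alpha)\,\bE\bigl[(\lambda V^\lambda\chi^\lambda)^\alpha\bigr],\qquad
s_n:=\lambda_n^{-1}\bigl(\rho\Lambda(\lambda_n)n\bigr)^{1/\alpha_n}.
\]
We will see that $\Lambda$ extends to a positive continuous function on $[0,1)$. The speed $v(\lambda)$ is defined at \eqref{eq:tau}, and lies in $(0,\infty)$ when $\alpha>1$.

Let $\bar c:=\bE c(0)$, and let $R^0$ be the effective resistance, both at $\lambda=0$. Put $\bar R:=\bE\chi^0$ if $\rho=1$, and $\bar R:=\rho\lim_kk^{-1}\bE R^0(\omega_0,\omega_k)$ if $\rho>1$. This limit exists in $(0,\infty)$ by \cite[Appendix]{CFJ}. Define
\[
D:=\frac2{\rho\bar c\bar R}\quad(\rho\ge1),\qquad
w(x):=\begin{cases}x^{1/\rho},&\rho<1,\\ x\log(ex),&\rho=1,\\ x,&\rho>1.\end{cases}
\]
Finally, $\sigma_n:=D^{-1}(n/\lambda_n)^{1/2}w(1/\lambda_n)$ if $\rho\ge1$ and $\lambda_\infty=0$, and $\sigma_n:=0$ otherwise.

For a constant field, we obtain the analogue of the theorem of Kesten, Kozlov and Spitzer \cite{KKS}.

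\begin{corollary}\label{cor:kks}
Fix $\lambda\in(0,1)$, and put $\alpha=\rho/(1-\lambda)$, $g=\lambda^{-1}(\rho\Lambda(\lambda))^{1/\alpha}$ and $v=v(\lambda)$. As $t\to\infty$, the following limits hold in distribution under $\PP^{\beta,\lambda}$:
\begin{align*}
t^{-\alpha}X_t&\to(g\cS^\alpha_1)^{-\alpha}&&\text{if }\alpha<1,\\
t^{-1}(\log t)X_t&\to1/g&&\text{if }\alpha=1,\\
t^{-1/\alpha}(X_t-vt)&\to-gv^{1+1/\alpha}\cS^\alpha_1&&\text{if }1<\alpha<2,\\
(t\log t)^{-1/2}(X_t-vt)&\to gv^{3/2}B_1&&\text{if }\alpha=2,\\
t^{-1/2}(X_t-vt)&\to\varsigma B_1&&\text{if }\alpha>2,\text{ for some }\varsigma\in(0,\infty).
\end{align*}
\end{corollary}

Our estimates also settle the weak-field case at the densities outside the main theorem of \cite{CFJ}. There, $\rho=1$ is discussed in a remark, and the case $\rho>1$, $a>0$ is predicted in the appendix. The case $\rho>1$, $\lambda_n=0$ is due to \cite{CF}.

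\begin{proposition}\label{prop:weak}
If $\rho\ge1$, $\lambda_n\ge0$ and $n\lambda_n\to a\in[0,\infty)$, then under $\PP^{\beta,\lambda_n}$ the process $(n^{-1}X_{nw(n)t})_{t\ge0}$ converges weakly in $D([0,\infty),\R)$ to $(B_{Dt}+aDt)_{t\ge0}$.
\end{proposition}

Together with \cite{CFJ}, these results give the scaling limit for every density and every order of magnitude of the field. We do not treat quenched limits, or the case $\lambda_n\to1$, in which the typical jump length diverges. When $\alpha_\infty\ge2$, the scale $b_n$ is in general specified as a truncated variance.

\begin{remark}
For $\rho<1$ and $1/n\ll\lambda_n\ll1/\log n$, the time scale $s_n$ has order $n^{1/\rho}/\lambda_n$, which matches $n^{1+1/\rho}$ at the weak-field end. A similar passage to an inverse subordinator is known for trap models with vanishing drift \cite{Cab,GMW}. For $1\le\rho<2$ and $\lambda_n\to0$, the fluctuations change from Gaussian to stable as the field increases. The two parts coexist when $\lambda_n\asymp n^{1-2/\rho}$ if $\rho>1$, and when $\lambda_n\asymp(\log n)^2/n$ if $\rho=1$.
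\end{remark}

\begin{remark}
Lemma \ref{lem:bm} and the uniform integrability provided by \eqref{eq:tautail} give the Einstein relation $v(\lambda)/\lambda\to D$ as $\lambda\downarrow0$, for every $\rho>1$. In \cite{FGS2}, this relation is proved for ergodic environments with gaps bounded away from zero and $\bE e^{q\omega_1}<\infty$ for some $q>2$.
\end{remark}

\subsection{Comment on the method}
When $n\lambda_n\to\infty$, the conductances vary by an unbounded factor over distances that are negligible on scale $n$. We therefore replace the resistance space convergence of \cite{CFJ} by a study of the times spent in consecutive blocks of length $1/\lambda$.

Two observations handle the long jumps. First, conservation of current determines the increment of the Green function across a gap, up to an error with finite moments of all orders. Kac's moment formula then shows that the time spent behind a large gap is almost exponential, as it is for the walls of \cite{BS2}. Second, the point at which the walk first enters a half-line has, up to a factor $e^{\pm\beta}$, a law independent of the past. This takes the place of the uniform landing estimate of \cite[Lemma 3.16]{FGS}, and implies that the block times are mixing. The comparison with nearest-neighbour resistances that we use also appears in \cite{FGS,CFJ}. Since all bounds are uniform in $\lambda$, Bernstein's blocking method reduces every regime to a triangular array of independent variables.

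\subsection{Outline and notational conventions}
Section \ref{sec:green} concerns the Green function. Sections \ref{sec:mix} and \ref{sec:tail} give the mixing and tail estimates for the block times, and Section \ref{sec:res} identifies their limit as $\lambda\to0$ when $\rho\ge1$. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:proof}, and Proposition \ref{prop:weak} in the Appendix.

We fix $\lambda_*<1$, assume $0<\lambda\le\lambda_*$, and write
\[
\alpha=\frac\rho{1-\lambda},\qquad\ell=\frac1\lambda,\qquad w=w(\ell),\qquad\theta=1-\lambda_*,\qquad\gamma=\frac{\rho\wedge1}2,\qquad\eta=\frac\gamma{20}.
\]
The positive constants $C,C_q,\kappa$ may change from line to line, but never depend on $\lambda$. Sums over $x,y,z$ run over sites, and $x^+$ is the site following $x$. Distances between laws are in total variation.

We write $\bP^*$ for the law of the stationary environment, without the added point. Campbell's formula says that $\bE^*\sum_xF(x,\omega-x)=\rho\int\bE F(u,\omega)\,\dd u$ for $F\ge0$, with the marks carried along. Seen from its first non-negative site, the stationary environment has density $\rho(\omega_0-\omega_{-1})$ with respect to $\bP$. Hence the laws of large numbers that we prove under $\bP$ also hold under $\bP^*$. We use standard facts on electrical networks from \cite{LP}.

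\section{Estimates for the Green function}\label{sec:green}

\subsection{The environment}
For a site $x$, let $\chi_x\le e^\beta$ be $\chi^\lambda$ evaluated in the environment seen from $x$, and put
\[
W_x:=e^{(1-\lambda)(x^+-x)},\qquad r_x:=\frac1{c(x,x^+)}\le e^{\beta-2\lambda x}W_x,\qquad
\cC_x:=\sum_{y\le x<z}c(y,z)=\frac{e^{2\lambda x}}{\chi_xW_x}.
\]
Under $\bP$, the variable $W_0$ is independent of $(V^\lambda,\chi^\lambda)$, and $\bP(W_0>u)=u^{-\alpha}$ for $u\ge1$. Local clusters of sites are controlled by
\[
A_x:=\sum_ye^{-\theta|x-y|},\qquad
\Delta_x:=e^{2\beta}\sum_y(A_y+A_{y^+})\,e^{-\theta\dist([x,x^+],[y,y^+])}.
\]
Note that $c(x)\le e^{2\lambda x}A_x$. For $q\ge1$ and every interval $I$ of length at least one,
\begin{equation}\label{eq:mom}
\|\Delta_0\|_{L^q(\bP)}\le C_q,\qquad\Bigl\|\sum_{x\in I}A_x\Bigr\|_q\le C_q|I|\quad\text{under }\bP\text{ and }\bP^*.
\end{equation}
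The first bound follows from the inequalities of Minkowski and H\"older, since $\|e^{-\theta\omega_k}\|_q$ decays geometrically in $k$. For the second, the sum over $[j,j+1)$ is at most $CN_j\sum_ke^{-\theta|k|}N_{j+k}$, where $N_j$ counts the sites in $[j,j+1)$.

Since $0\le(\alpha-\rho)\log w\le C$, we have $u^{-\alpha}\le u^{-\rho}$ for $u\ge1$, and $u^{-\alpha}\ge\kappa u^{-\rho}$ on $[1,w]$. Integrating these bounds gives
\begin{equation}\label{eq:W}
\ell\,\bE\Bigl[1\wedge\frac{W_0}{ws}\Bigr]\le Cs^{-\gamma}\quad(s\ge1),\qquad
\ell\,\bE\Bigl[1\wedge\frac{sW_0}w\Bigr]\ge\kappa s^\gamma\quad(1\le s<w/\ell).
\end{equation}
For non-negative variables $Y_i$, the probability that $\sum Y_i>1$ is at most the mean of $\sum(1\wedge Y_i)$. Campbell's formula and \eqref{eq:W} thus yield
\begin{equation}\label{eq:res}
\bP^*\Bigl(\sum_{x\ge0}e^{-2\lambda x}W_x>ws\Bigr)\le C\lambda\int_0^\infty(se^{2\lambda u})^{-\gamma}\dd u\le Cs^{-\gamma},\qquad s\ge1.
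\end{equation}
The same bound holds under $\bP$, where the only additional term is $W_0$.

As $\lambda\to0$, the variable $c(0)$ converges in $L^1(\bP)$ to its value at $\lambda=0$. By the ergodic theorem, if $L\to\infty$ and $\lambda L\to a\in[0,\infty)$, then
\begin{equation}\label{eq:meas}
L^{-1}\sum_xc(x)\delta_{x/L}\to\rho\bar c\,e^{2au}\dd u\quad\text{vaguely, in probability.}
\end{equation}
By \eqref{eq:mom}, all moments of $\lambda V^\lambda$ are bounded, and the sites left of $-K\ell$ contribute $O(e^{-2K})$ to its mean. So \eqref{eq:meas} gives $\lambda V^\lambda\to\rho\bar c/2$ as $\lambda\to0$. It follows that $\Lambda$ is positive and continuous on $[0,1)$, with
\[
\Lambda(0)=\Gamma(1+\rho)(\rho\bar c/2)^\rho\,\bE[(\chi^0)^\rho].
\]

\subsection{Increments of the Green function}
Let $G(x,y)$ be the $\qP_x$-expected time spent at $y$, divided by $c(y)$. This function is symmetric, and Rayleigh's monotonicity law gives
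\begin{equation}\label{eq:Gup}
G(x,y)\le G(y,y)\le\sum_{z\ge y}r_z.
\end{equation}
The right-hand side is finite by \eqref{eq:res}. Since also $\sum_{y<a}c(y)<\infty$ for all $a$, the walk tends to $+\infty$.

Let $T_a$ be the entrance time of $[a,\infty)$, put $Y_a:=X_{T_a}$, and let $\nu_a$ be the probability measure on the sites $y\ge a$ that is proportional to $e^{-(1-\lambda)y}$. For $x<y$, the conductance $c(x,y)$ equals $e^{(1+\lambda)x}e^{-(1-\lambda)y}$ up to a factor in $[e^{-\beta},1]$. Conditioning on the site occupied just before $T_a$, we obtain
\begin{equation}\label{eq:land}
e^{-\beta}\nu_a\le\qP_x(Y_a\in\cdot)\le e^\beta\nu_a,\qquad x<a.
\end{equation}

\begin{lemma}\label{lem:green}
For all sites $x,y$ we have $|G(x,y)-G(x,y^+)|\le r_y$. Moreover, for $x\le y\le z$,
\begin{align}
|G(x,y)-G(x,y^+)-\cC_y^{-1}|&\le e^{-2\lambda y}\Delta_y,\label{eq:inc}\\
|G(x,z)-G(y,z)|&\le e^{-2\lambda y}\Delta_y.\label{eq:flat}
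\end{align}
\end{lemma}

\begin{proof}
The function $G(x,\cdot)$ is the voltage of the unit current from $x$ to infinity. This current is at most one on every edge, which is the first claim.

For $x\le y$, the total current across the gap $[y,y^+]$ equals one. Indeed, we may sum Kirchhoff's node law over $(-\infty,y]$, because $G(x,\cdot)$ is bounded and this half-line has finite mass. Sample a pair $u\le y<u'$ with probability $c(u,u')/\cC_y$, and let $q_z$ be the probability that $u\le z<u'$. Telescoping the voltage differences gives
\[
\cC_y^{-1}=\sum_zq_z\bigl(G(x,z)-G(x,z^+)\bigr),\qquad q_y=1.
\]
The product form of the conductances shows that
\[
q_z\le e^\beta A_ze^{-(1+\lambda)(y-z)}\quad(z<y),\qquad q_z\le e^\beta A_{z^+}e^{-(1-\lambda)(z^+-y^+)}\quad(z>y).
\]
Since $r_z\le e^{\beta-(1+\lambda)z+(1-\lambda)z^+}$, it follows that
\[
q_zr_z\le e^{2\beta-2\lambda y}\times\begin{cases}A_ze^{-(1-\lambda)(y-z^+)},&z<y,\\ A_{z^+}e^{-(1+\lambda)(z-y^+)},&z>y.\end{cases}
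\]
Summing over $z\ne y$ proves \eqref{eq:inc}.

For $x<y\le z$, the strong Markov property gives $G(x,z)=\qE_xG(Y_y,z)$. By the first claim and \eqref{eq:land}, the left-hand side of \eqref{eq:flat} is at most
\[
\sum_{u\ge y}r_u\,\qP_x(Y_y>u)\le e^\beta\sum_{u\ge y}r_uA_{u^+}e^{-(1-\lambda)(u^+-y)}\le e^{-2\lambda y}\Delta_y.\qedhere
\]
\end{proof}

We will combine this lemma with Kac's moment formula \cite{FP}. It states that the $\qP_x$-expectation of the product of the times spent in sets $I_1,\dots,I_k$ is
\begin{equation}\label{eq:kac}
\sum_\pi\ \sum_{y_1\in I_{\pi(1)},\dots,y_k\in I_{\pi(k)}}\ \prod_{i=1}^kG(y_{i-1},y_i)c(y_i),\qquad y_0=x,
\end{equation}
where $\pi$ runs over permutations. In particular, if an occupation time $S$ satisfies $\sup_x\qE_xS\le H$, then $\qE_xS^k\le k!H^k$, and so
\begin{equation}\label{eq:exp}
\qP_x(S>t)\le2e^{-t/(2H)}.
\end{equation}

\section{Mixing of the occupation measure}\label{sec:mix}

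We first show that the walk rarely overshoots a level by much, forgets its starting point, and rarely backtracks. For $a<b$, put
\[
\delta(a,b):=\sup_{x,x'<a}\|\qP_x(Y_b\in\cdot)-\qP_{x'}(Y_b\in\cdot)\|,\qquad
\psi(a,b):=\sup_{x\ge b}\qP_x\bigl(X\text{ visits }(-\infty,a)\bigr).
\]

\begin{lemma}\label{lem:three}
For $s>0$,
\[
\bE^*\nu_0([s,\infty))\le Ce^{-\kappa s},\qquad\bE^*\delta(0,s)\le Ce^{-\kappa\sqrt s},\qquad\bE^*\psi(0,s\ell)\le Ce^{-\kappa s}.
\]
Also $\bE\delta(a,a+s)\le Ce^{-\kappa\sqrt s}$ for $a>0$, and $\bE\psi(a,a+s\ell)\le Ce^{-\kappa s}$ for all $a\in\R$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. If $[0,s/2]$ contains a site, the normalising sum of $\nu_0$ is at least $e^{-(1-\lambda)s/2}$. The part of that sum coming from $[s,\infty)$ has mean at most $Ce^{-(1-\lambda)s}$. This gives the first bound.

For the bounds on $\delta$, observe two walks as they pass the levels $l_j=a+j\sqrt s$, $0\le j\le k:=\lfloor\sqrt s\rfloor$. Whenever both are below $l_j$, \eqref{eq:land} lets us couple them to have the same $Y_{l_j}$ with probability at least $e^{-\beta}$. Therefore
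\[
\delta(a,a+s)\le(1-e^{-\beta})^k+2e^\beta\sum_{j<k}\nu_{l_j}([l_{j+1},\infty)).
\]
The right-hand side depends only on the sites in $[a,\infty)$, and the first bound applies to it.

We turn to $\psi$. Label the stationary environment as $\cdots<x_{-1}<0\le x_0<\cdots$. Put $k=\lceil\ell\rceil$, $g_i=W_{x_i}\wedge w$ and $\Sigma=\sum_{0\le i<k}g_i$. Let $f$ equal one up to $x_0$, decrease by $g_i/\Sigma$ from $x_i$ to $x_{i+1}$ for $0\le i<k$, and vanish from $x_k$ on. By Cauchy--Schwarz, its energy satisfies
\[
\mathcal E(f):=\sum_{j<l}c(x_j,x_l)(f(x_j)-f(x_l))^2\le\Sigma^{-2}e^{2\lambda x_k}\sum_{0\le i<k}g_id_i,
\]
where $d_i:=\sum_{j\le i<l}(l-j)e^{-\theta(x_i-x_j+x_l-x_{i+1})}$. We bound the three factors separately.

The variable $d_i$ has bounded mean and is independent of $g_i$, so $\bE^*\sum g_id_i\le Cw$ by \eqref{eq:W}. Next, $\bE^*e^{\rho\lambda x_k/2}\le C$. Finally, for $u\ge1$, the event $\{\Sigma<w/u\}$ is empty if $u\ge w/\ell$. Otherwise its probability is at most $e\,\bE^*e^{-u\Sigma/w}\le Ce^{-\kappa u^\gamma}$, again by \eqref{eq:W}. Together these give
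\begin{equation}\label{eq:cap}
\bP^*(\mathcal E(f)>u^4/w)\le Cu^{-\kappa}.
\end{equation}

Since $\cC_x\to0$ as $x\to-\infty$, the function $f$ is a limit in energy of its finitely supported truncations. So every finite set of negative sites has capacity at most $\mathcal E(f)$. The probability of hitting such a set from $x$ is the potential of its equilibrium measure, and is therefore at most $G(x,x)\mathcal E(f)$. By \eqref{eq:Gup},
\[
\psi(0,s\ell)\le\mathcal E(f)\sum_{z\ge s\ell}r_z.
\]
By \eqref{eq:res} and \eqref{eq:cap}, this is at most $Ce^{-s}$ outside an event of probability $Ce^{-\kappa s}$.

To pass to $\bP$, translate the environment by an independent uniform variable on $[0,1]$. By Campbell's formula, the resulting law has density $N_0/\rho$ with respect to $\bP^*$. The monotonicity of $\psi$ and Cauchy--Schwarz give $\bE\psi(a,b)\le C(\bE^*\psi(a+1,b))^{1/2}$.
\end{proof}

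Since $\delta(a,b)$ is monotone in $a$, it tends to zero almost surely as $a\to-\infty$. Thus, for each $b$, the $\qP_x$-law of the total occupation measure on $[b,\infty)$ converges in total variation as $x\to-\infty$. The limits are consistent, and define a random measure $\Theta$ on $\R$, the occupation measure of the walk started from $-\infty$. Quenched estimates that are uniform in the starting point carry over to $\Theta$; for moments, this uses \eqref{eq:exp}.

We write $\PP$ and $\EE$ for the law of $\Theta$ averaged over $\bP^*$. Under $\PP$, the measure $\Theta$ is stationary. Define
\begin{equation}\label{eq:tau}
\tau_j:=\frac{\Theta([j\ell,(j+1)\ell))}{\ell w},\qquad S_M:=\sum_{0\le j<M}\tau_j,\qquad v(\lambda):=\frac1{\EE\Theta([0,1))}=\frac1{w\EE\tau_0}.
\end{equation}

\begin{proposition}\label{prop:mix}
With $\phi(k):=Ce^{-\kappa\sqrt k}$, the following hold for all $k\ge1$.
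\begin{itemize}
\item[(a)] The joint law of $\Theta|_{(-\infty,0)}$ and $\Theta|_{[k\ell,\infty)}$ is within $\phi(k)$ of the product of its marginals.
\item[(b)] The law of $\Theta|_{[k\ell,\infty)}$ is within $\phi(k)$ of the $\PP^{\beta,\lambda}$-law of the occupation measure of $X$ on $[k\ell,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s=k\ell/5$. The walk on a subnetwork can be coupled with the full walk until the latter leaves the subnetwork, because its transition probabilities there are larger.

Let $x_*$ be the first site in $[3s,\infty)$. Let $Q^+$ be the quenched law of the occupation measure on $[5s,\infty)$ of the walk on $\omega\cap[2s,\infty)$ started from $x_*$. For every $x<2s$, the $\qP_x$-law of the occupation measure on $[5s,\infty)$ is within
\[
\eps^+:=\one_{\{x_*\ge4s\}}+\delta(4s,5s)+\psi(2s,3s)
\]
of $Q^+$. Since $Q^+$ has the same distribution under $\bP$ and $\bP^*$, part (b) follows from Lemma \ref{lem:three}.

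For (a), start the walk at the last site to the left of $-K$, where $K>0$. Let $Q^-$ be the quenched law of the occupation measure on $(-\infty,0)$, up to time $T_s$, of the walk on $\omega\cap(-\infty,2s)$. By the strong Markov property at $T_s$, the quenched joint law of the two occupation measures of the full walk is within
\[
\psi(0,s)+2e^\beta\nu_s([2s,\infty))+\eps^+
\]
of $Q^-\otimes Q^+$. Under $\bP^*$, the measures $Q^-$ and $Q^+$ are independent. So the averaged joint law is within $Ce^{-\kappa\sqrt k}$ of a product measure, and hence within three times this distance of the product of its marginals. Letting $K\to\infty$ proves (a), first with $[-K',0)$ in place of $(-\infty,0)$ for every $K'$, and then as stated.
\end{proof}

We will use (a) together with Davydov's inequality \cite{Dav}. If the joint law of $Y$ and $Y'$ is within $\phi$ of the product of its marginals, and $1/q+1/q'<1$, then
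\begin{equation}\label{eq:dav}
|\Cov(Y,Y')|\le12\,\phi^{1-1/q-1/q'}\|Y\|_q\|Y'\|_{q'}.
\end{equation}

\section{Tail of the occupation time}\label{sec:tail}

A large value of $S_M$ is caused by a single large gap. To state this precisely, put
\[
p:=\rho\Lambda(\lambda)\,\ell w^{-\alpha}.
\]
We always have $p\le C$. If $\rho<1$, or if $\lambda$ is bounded away from zero, then $p$ is also bounded away from zero.

\begin{proposition}\label{prop:tail}
There is a function $\eps(t)\downarrow0$, independent of $\lambda$, such that for all $q,t\ge1$ and all integers $1\le M\le t^\eta$,
\[
|\PP(S_M>t)-Mpt^{-\alpha}|\le(C+\eps(t)M)\,pt^{-\alpha}+C_qt^{-q}.
\]
In particular,
\begin{equation}\label{eq:tautail}
\PP(\tau_0>t)\le Cpt^{-\alpha}+C_qt^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $t$ is large. Put $J=[0,M\ell)$, $J'=[0,2t^\eta\ell)$ and $u=wt^{3/4}$. Call a site $z\in J'$ a \emph{wall} if $W_z>u$.

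\emph{Unlikely configurations.} Let $\mathcal G$ be the event that
\[
\sum_{x\in J'}A_x\le\ell t^{2\eta},\qquad\sum_{x\in J'}W_x\wedge u\le Cut^{2\eta},\qquad\sum_{x\ge2t^\eta\ell}e^{-2\lambda(x-t^\eta\ell)}W_x\le u,\qquad\max_{x\in J'}\Delta_x\le u.
\]
We claim that $\bP^*(\mathcal G^c)\le C_qt^{-q}$ for every $q$. The first condition is controlled by \eqref{eq:mom}, the third by \eqref{eq:res}, and the fourth by Campbell's formula, \eqref{eq:mom} and $w\ge\ell$. Since $A_x\ge1$, the first condition implies that $J'$ contains at most $\ell t^{2\eta}$ sites. By \eqref{eq:W}, the sum of $1\wedge(W_x/u)$ over that many successive sites has exponential moment at most $\exp(Ct^{2\eta})$. This controls the second condition.

The expected number of ordered pairs of distinct walls is at most
\begin{equation}\label{eq:pairs}
2\rho|J'|(1+\rho|J'|)u^{-2\alpha}\le C(t^\eta pt^{-3\alpha/4})^2\le Cpt^{-\alpha}.
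\end{equation}

\emph{The quenched law.} Suppose that $\mathcal G$ holds and that there is exactly one wall $z$. Write $G(x,y)$ as the sum of the increments of $G(x\wedge y,\cdot)$ to the right of $x\vee y$. Apply \eqref{eq:inc} at the wall, and the first bound of Lemma \ref{lem:green} elsewhere. For all $x$ and all $y\in J$, this gives
\begin{equation}\label{eq:onewall}
\bigl|G(x,y)-\cC_z^{-1}\one_{\{x\vee y\le z\}}\bigr|\le Ce^{-2\lambda y}ut^{2\eta}.
\end{equation}
Split $S_M=S^-+S^+$ according to whether the time is spent in $(-\infty,z]$ or in $(z,\infty)$, and set
\[
\zeta_z:=\lambda\chi_ze^{-2\lambda z}\sum_{y\in J,\,y\le z}\ \sum_{y'\le z}c(y,y'),\qquad\mu_z:=\frac{\zeta_zW_z}w.
\]
The quantity $(\ell w\cC_z)^{-1}\sum_{y\in J,\,y\le z}c(y)$ differs from $\mu_z$ by at most one. Multiply \eqref{eq:onewall} by $c(y)/(\ell w)$ and sum over $y$. Since $3/4+4\eta<7/8$, we find that
\[
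\bigl|\qE_xS^--\mu_z\one_{\{x\le z\}}\bigr|\le t^{7/8},\qquad\qE_xS^+\le t^{7/8}\qquad\text{for all }x.
\]

Let $\qP$ be the quenched law of $\Theta$. By \eqref{eq:exp},
\begin{equation}\label{eq:qup}
\qP(S_M>t)\le2e^{-t/(4\mu_z)}+2e^{-t^{1/8}/8}.
\end{equation}
Now fix $\eps>0$ and suppose that $\mu_z\ge\eps t$. By \eqref{eq:kac}, the $k$th moment of $S^-$ lies between $k!(\mu_z-t^{7/8})^k$ and $k!(\mu_z+t^{7/8})^k$. The method of moments shows that $S_M/\mu_z$ converges to a standard exponential variable as $t\to\infty$, uniformly over these environments. Thus $\qP(S_M>t)-e^{-t/\mu_z}\to0$ uniformly. If instead $\mu_z<\eps t$, we use \eqref{eq:qup} and $e^{-t/(4\mu_z)}\le e^{-1/(8\eps)}e^{-t/(8\mu_z)}$. As $\eps$ is arbitrary, there is a deterministic $\eps(t)\to0$ such that
\begin{equation}\label{eq:quenched}
\Bigl|\qP(S_M>t)-\sum_{z\text{ wall}}e^{-t/\mu_z}\Bigr|\le\eps(t)\sum_{z\text{ wall}}e^{-t/(8\mu_z)}+2e^{-t^{1/8}/8}.
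\end{equation}
This also holds on $\mathcal G$ when there is no wall, since then $\sup_x\qE_xS_M\le t^{7/8}$. In any environment, the left-hand side is at most the larger of one and the number of walls. By \eqref{eq:pairs}, the remaining environments contribute at most $Cpt^{-\alpha}+C_qt^{-q}$ to its mean.

\emph{Averaging.} Let $\bE_z$ be expectation for the environment with its added point at $z$. Under this law, $\zeta_z$ and $W_z$ are independent. Campbell's formula and a change of variables give
\[
\bE^*\sum_{z\text{ wall}}e^{-t/\mu_z}=\frac\rho{(tw)^\alpha}\int_{J'}\bE_z\Bigl[\zeta_z^\alpha\int_0^{t^{1/4}/\zeta_z}\alpha s^{\alpha-1}e^{-s}\dd s\Bigr]\dd z.
\]
The inner integral is $\Gamma(1+\alpha)+O(\zeta_zt^{-1/4})$. Let $\zeta$ be $\lambda V^\lambda\chi^\lambda$ seen from $z$. By \eqref{eq:mom}, we have $\|\zeta_z-\zeta\|_q\le C_qe^{-2\lambda z}$ for $z\in J$, and $\|\zeta_z\|_q\le C_qe^{-2\lambda(z-M\ell)}$ for $z\ge M\ell$. So the last display equals
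\[
\bigl(M+O(1)+O(Mt^{-1/4})\bigr)pt^{-\alpha}.
\]
The same calculation bounds the mean of the sum on the right of \eqref{eq:quenched} by $CMpt^{-\alpha}$. Averaging \eqref{eq:quenched} completes the proof.
\end{proof}

\section{Convergence of the effective resistance}\label{sec:res}

In this section $\rho\ge1$. We show that, in a small field, the network is typically homogeneous on the scale of one block.

\begin{lemma}\label{lem:hom}
Let $L\to\infty$ and $\lambda L\to a\in[0,\infty)$. For every $K$,
\[
\sup\Bigl|\frac{G(x,y)-G(x,z)}{w(L)}-\bar R\int_{y/L}^{z/L}e^{-2au}\dd u\Bigr|\to0
\]
in probability, where the supremum is over sites $x\le y\le z$ with $y,z\in[-KL,KL]$.
\end{lemma}

\begin{proof}
Suppose first that $\rho=1$. The errors in \eqref{eq:inc} have total size of order $L=o(w(L))$. By stationarity, monotonicity, $\omega_i/i\to1$ and a Riemann sum approximation, it is enough to prove that
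\[
w(L)^{-1}\sum_{0\le i<uL}\chi_{\omega_i}W_{\omega_i}\to u\,\bE\chi^0
\]
in probability for each $u>0$. With probability tending to one, truncating the $W_{\omega_i}$ at $w(L)$ does not change the sum. The truncated variables have mean $(1+o(1))\log L$, because $\lambda\log L\to0$, and second moment at most $2w(L)$.

Now replace $\chi_{\omega_i}$ by its version with $\lambda=0$ that uses only $k$ sites on each side of the gap. Both versions are bounded and independent of $W_{\omega_i}$. So the normalised sum changes by an amount that vanishes in $L^1$ as $L\to\infty$ and then $k\to\infty$. The new summands are $2k$-dependent, and their sum has variance $O(kLw(L))=o(w(L)^2)$. This proves the claim.

Now let $\rho>1$, and let $R^\lambda(y,z)=G(y,y)+G(z,z)-2G(y,z)$ be the wired effective resistance. Three applications of \eqref{eq:flat} give
\begin{equation}\label{eq:add}
|G(x,y)-G(x,z)-R^\lambda(y,z)|\le e^{-2\lambda y}(2\Delta_y+\Delta_z),\qquad x\le y\le z.
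\end{equation}
The resistance $R^\lambda(y,z)$ is at least $(f(y)-f(z))^2/\mathcal E(f)$ for each finitely supported $f\ne0$, and at most the resistance in each finite subnetwork containing $y$ and $z$. These bounds are continuous in $\lambda$. At $\lambda=0$ the network is recurrent, since $\cC_x$ takes arbitrarily small values on both half-lines, so their optimal values coincide. Thus $R^\lambda(\omega_0,\omega_k)\to R^0(\omega_0,\omega_k)$ almost surely. The convergence also holds in $L^1$, since $e^\beta\sum_{0\le i<k}e^{\omega_{i+1}-\omega_i}$ is an integrable upper bound.

Sum \eqref{eq:add} over the pairs $(\omega_{jk},\omega_{(j+1)k})$ between $y$ and $z$, and apply the ergodic theorem. At most $2k$ gaps are left over, and they contribute $o(L)$ uniformly, because $\bE e^{\omega_1}<\infty$. We obtain the claim with $\rho k^{-1}\bE R^0(\omega_0,\omega_k)$ in place of $\bar R$, up to an error $O(1/k)$. Let $k\to\infty$.
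\end{proof}

\begin{lemma}\label{lem:bm}
As $\lambda\to0$, the sequence $(\tau_j)_{j\in\Z}$ converges in finite-dimensional distributions to a stationary sequence $(\tau_j^\infty)$ with all moments finite, and
\[
\EE\tau_0^\infty=D^{-1},\qquad\sum_{j\in\Z}\Cov(\tau_0^\infty,\tau_j^\infty)=D^{-2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:hom} with $L=\ell$, and take $z/\ell$ large. By \eqref{eq:res} and \eqref{eq:Gup}, we obtain $G(x,y)/w-\frac12\bar Re^{-2\lambda y}\to0$ in probability, uniformly over $x\le y$ and $y\in[-K\ell,K\ell]$. By \eqref{eq:meas} and \eqref{eq:kac}, the quenched mean of $\tau_{j_1}\cdots\tau_{j_k}$ therefore converges in probability to
\[
D^{-k}\sum_\pi\int_{\prod_i[j_i,j_i+1]}\ \prod_{i=2}^ke^{-2\max\{u_{\pi(i-1)}-u_{\pi(i)},0\}}\,\dd u_1\cdots\dd u_k.
\]
These numbers are at most $k!D^{-k}$, so they determine a law, to which the quenched and hence the averaged laws converge. The limit has mean $D^{-1}$ and covariance density $D^{-2}e^{-2|u_1-u_2|}$, which gives the two formulas.
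\end{proof}

The total variation distance is lower semicontinuous under weak convergence, so $(\tau_j^\infty)$ inherits the bound of Proposition \ref{prop:mix}(a).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $\lambda=\lambda_n$, and constants may depend on $\lambda_\infty$. Put
\[
N:=n\lambda_n,\qquad m:=\lceil(\log N)^3\rceil,\qquad M:=m^4,\qquad h:=M^{1/\eta},\qquad k_n:=\frac N{M+m}.
\]
Thus $N\to\infty$ is the number of blocks in $[0,n]$, and $m,M,h$ grow like powers of $\log N$. A hat denotes division by the time unit $\ell w$. In particular, $\hat s=(Np)^{1/\alpha_n}$, and $\hat\sigma$ is either $\sqrt N/D$ or zero. Let $\cT(x)$ be the total time that $X$ spends in $(-\infty,x)$. The theorem follows by inverting the next result.

\begin{proposition}\label{prop:time}
If $\alpha_\infty<1$, let $a_n=0$, $b_n=s_n$ and $\Xi=\cS^{\alpha_\infty}$. If $\alpha_\infty\ge1$, let $\Xi$ be as in Theorem \ref{thm:main}(b); then $a_n$ and $b_n$ can be chosen as described there, with $ma_n=o(Nb_n)$. In both cases, for $u_n\to u>0$,
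\[
\frac{\cT(nu_n)-a_nu_n}{b_n}\to\Xi_u
\]
in distribution under $\PP^{\beta,\lambda_n}$, jointly for finitely many such sequences.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:three}, outside an event of probability $CN^2e^{-\kappa m}\to0$, there is no integer $0\le j\le N^2$ for which the walk visits $(-\infty,(j-m)\ell)$ after time $T_{j\ell}$. Put $d=(m+1)\ell$. Then $X\ge-d$, and for all $t$ and all $0\le x\le Nn/2$,
\begin{equation}\label{eq:inv}
\cT(x+d)\le t\quad\Longrightarrow\quad X_t\ge x\quad\Longrightarrow\quad\cT(x-d)\le t.
\end{equation}
So $X$ stays within $d=o(n)$ of the inverse of $\cT$ on the relevant range. Non-decreasing processes that converge in finite-dimensional distributions to a continuous process also converge weakly in the locally uniform topology. Hence Proposition \ref{prop:time} gives (a) and the law of large numbers in (b).

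For the fluctuations, fix $t>0$ and $x\in\R$, and put $u_n=t-xb_n/a_n$. By \eqref{eq:inv}, the event
\[
\Bigl\{\frac{a_n}{b_n}(t-n^{-1}X_{a_nt})\le x\Bigr\}=\{X_{a_nt}\ge nu_n\}
\]
lies between the two events $\{\cT(nu_n\pm d)\le a_nt\}$. Since $da_n/(nb_n)\to0$ and $\Xi_t$ has a continuous law, both have probability tending to that of $\{\Xi_t\le x\}$. The same argument applies to finitely many pairs $(t,x)$.
\end{proof}

The proof of Proposition \ref{prop:time} uses two lemmas, which we prove afterwards.

\begin{lemma}\label{lem:var}
If $\alpha_\infty\ge2$, then $\Var(S_M\wedge h)\ge\kappa M$ for large $n$.
\end{lemma}

\begin{lemma}\label{lem:crit}
If $\alpha_\infty=1$ and $b_n=s_n+\sigma_n$, then $a_n':=\ell wk_n\EE[S_M\wedge\hat b+S_m\wedge\hat b]$ has the asymptotics in \eqref{eq:an}, and $b_n=o(a_n')$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:time}]
For $L\in\{m,M\}$ and every $q$, Proposition \ref{prop:tail} gives, uniformly in $t\ge h$,
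\begin{equation}\label{eq:T}
\PP(S_L>t)=(1+o(1))Lpt^{-\alpha_n}+O(t^{-q}),\qquad\EE[S_L\wedge t]\le CLt^{1-\gamma}=o(t).
\end{equation}
The derivative of $\Var(S_L\wedge t)$ in $t$ is $2(t-\EE[S_L\wedge t])\PP(S_L>t)$. Hence, uniformly in $h\le t'\le t$,
\begin{equation}\label{eq:V}
\Var(S_L\wedge t)-\Var(S_L\wedge t')=(2+o(1))Lp\int_{t'}^tu^{1-\alpha_n}\dd u+o(1).
\end{equation}

\emph{Step 1: reduction to independent variables.} Suppose that $\hat b\ge\kappa\sqrt N$, that $\hat s/\hat b\to\vartheta$ with $\vartheta=0$ if $\alpha_\infty\ge2$, and that for some $\sigma\ge0$,
\begin{equation}\label{eq:cond}
\lim_{\eps\to0}\limsup_{n\to\infty}\bigl|k_n\hat b^{-2}\Var(S_M\wedge\eps\hat b)-\sigma^2\bigr|=0,\qquad k_n\hat b^{-2}\Var(S_m\wedge\hat b)\to0.
\end{equation}
We claim that the convergence in the proposition then holds with the centring $\hat a':=k_n\EE[S_M\wedge\hat b+S_m\wedge\hat b]$, the limit being the L\'evy process $\Xi'$ with exponent
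\[
-\tfrac12\sigma^2z^2+\vartheta^{\alpha_\infty}\int_0^\infty\bigl(e^{izx}-1-iz(x\wedge1)\bigr)\alpha_\infty x^{-\alpha_\infty-1}\dd x.
\]
The second term is omitted if $\vartheta=0$.

For fixed $k$, the quenched mean of $\cT(k\ell)$ is at most $G(0,0)\sum_{y<k\ell}c(y)$. So $\cT(k\ell)/(\ell w)$ is tight by \eqref{eq:mom} and \eqref{eq:res}, and $S_k$ is tight by \eqref{eq:tautail}. Since $\hat b\to\infty$, Proposition \ref{prop:mix}(b), with $k\to\infty$ after $n\to\infty$, allows us to replace $\cT(x)$ by $\Theta([0,x))$.

Group the $\tau_j$ into alternating runs of lengths $M$ and $m$. By repeated use of Proposition \ref{prop:mix}(a), the sums over the first $O(k_n)$ long runs can be replaced by independent copies of $S_M$, at a cost $O(N\phi(m))\to0$ in total variation. The same holds for the short runs. By \eqref{eq:T}, for $x>0$,
\[
k_n\PP(S_M>x\hat b)\to(\vartheta/x)^{\alpha_\infty},\qquad k_n\PP(S_m>x\hat b)\to0.
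\]
These limits and \eqref{eq:cond} are the tail and truncated variance conditions of the convergence criterion for null arrays \cite[Corollary 15.16]{Kal}, written with the truncation function $x\wedge1$. After centring by truncated means and division by $\hat b$, the partial sums over long runs therefore converge to $\Xi'$ in finite-dimensional distributions, and those over short runs converge to zero. An incomplete run and its centring are negligible by \eqref{eq:T}. This proves the claim. Note also that $m\hat a'=o(N\hat b)$ by \eqref{eq:T}.

\emph{Step 2: the case $\alpha_\infty<2$.} Take $\hat b=\hat s+\hat\sigma$, and work along a subsequence on which $\hat s/\hat b\to\vartheta$. If $\hat\sigma=0$, then $p\asymp1$, so in all cases $\hat b\ge\kappa\sqrt N$. We verify \eqref{eq:cond} with $\sigma=1-\vartheta$. In \eqref{eq:V} with $t'=h$, the integral contributes $O(\eps^{2-\alpha_n})$ to the first quantity in \eqref{eq:cond}, and $O(m/M)$ to the second. It remains to show that
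\begin{equation}\label{eq:bulk}
N\hat b^{-2}L^{-1}\Var(S_L\wedge h)\to(1-\vartheta)^2,\qquad L\in\{m,M\}.
\end{equation}
Along a subsequence with $\hat s\ge h^2\sqrt N$, we have $\vartheta=1$, and \eqref{eq:bulk} follows from $\Var(S_L\wedge h)\le h^2$.

Along a subsequence with $\hat s<h^2\sqrt N$, we have $p=\hat s^{\alpha_n}/N\le N^{-\kappa}$. This forces $\rho\ge1$ and $\lambda_\infty=0$. By \eqref{eq:tautail}, $\tau_0\wedge h$ is then bounded in $L^4$. So Lemma \ref{lem:bm}, \eqref{eq:dav} and dominated convergence give
\[
L^{-1}\Var\Bigl(\sum_{0\le j<L}\tau_j\wedge h\Bigr)\to D^{-2}.
\]
The difference between this sum and $S_L\wedge h$ has second moment at most $(Lh)^2\PP(S_L>h)\to0$. Since $ND^{-2}=\hat\sigma^2$, we obtain \eqref{eq:bulk}.

\emph{Step 3: the case $\alpha_\infty\ge2$.} Put $t_n:=\hat s\vee\sqrt N$, and define
\begin{equation}\label{eq:bn}
\hat b^2:=k_n\Var(S_M\wedge t_n).
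\end{equation}
By Lemma \ref{lem:var} and \eqref{eq:V}, for large $n$,
\[
\hat b^2\ge\kappa N+Np\int_h^{t_n}u^{1-\alpha_n}\dd u.
\]
This implies $\hat s=o(\hat b)$. Indeed, the first term suffices if $\hat s\le N^{1/4}$. Otherwise the second is at least $\hat s^2\int_{h/\hat s}^1u^{1-\alpha_n}\dd u$, and this integral diverges.

For fixed $\eps\le1$ and large $n$, both $t_n$ and $\eps\hat b$ lie in $[h\vee\hat s,C\hat b]$. On this interval $Npu^{1-\alpha_n}\le\hat s$, so \eqref{eq:V} gives
\[
k_n\bigl|\Var(S_M\wedge\eps\hat b)-\Var(S_M\wedge t_n)\bigr|\le C\hat s\hat b+o(N)=o(\hat b^2).
\]
Next, \eqref{eq:tautail} gives $\EE[(\tau_0\wedge t)^2]\le t^{o(1)}$ for $t\ge h$, so that $\Var(S_m\wedge h)\le m^2h^{o(1)}=o(M)$. The integral term in \eqref{eq:V} for $L=m$ is $m/M$ times that for $L=M$. Thus \eqref{eq:cond} holds with $\sigma=1$. We also record that $\hat b^2\le NM\,\EE[(\tau_0\wedge t_n)^2]\le N^{1+o(1)}$.

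\emph{Step 4: the centring.} In each case we change $\hat a'$ by $O(\hat b)$, which preserves $m\hat a'=o(N\hat b)$.

If $\alpha_\infty<1$, then $\hat b=\hat s\asymp N^{1/\alpha_n}$, and \eqref{eq:T} gives $\hat a'/\hat b\to1/(1-\alpha_\infty)$. Adding this drift to $\Xi'$ gives $\cS^{\alpha_\infty}$.

If $\alpha_\infty=1$, then $\Xi$ is obtained from $\Xi'$ by adding the drift $\vartheta\log(1/\vartheta)$. We take $\hat a=\hat a'-\hat s\log(\hat b/\hat s)$, and apply Lemma \ref{lem:crit}.

If $\alpha_\infty>1$, we take $\hat a=N\EE\tau_0$, which means that $a_n=n/v(\lambda_n)$. By \eqref{eq:T}, $(\hat a-\hat a')/\hat b\to\vartheta^{\alpha_\infty}/(\alpha_\infty-1)$. This is the mean of $\Xi'_1$, so the limit is $\Xi$. It remains to check that $\hat b=o(\hat a)$. Since $\hat b\le N^{1-\kappa}$, it suffices to show that $\EE\tau_0\ge\kappa$. If $\lambda_\infty=0$, this follows from Lemma \ref{lem:bm}. If $\lambda_\infty>0$, then $\ell w\asymp1$, each visit lasts for a time of mean at least one, and \eqref{eq:land} gives
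\begin{equation}\label{eq:visit}
\PP(\tau_0>0)\ge e^{-\beta}\bE^*\nu_0([0,1))\ge\kappa.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Suppose first that $\lambda_\infty>0$, so that $\ell w\asymp1$. Let $Z$ be the number of steps taken from sites in $[0,M\ell)$, counting steps from a site to itself. Given $Z$, the variable $\ell wS_M$ is a sum $\Gamma_Z$ of $Z$ standard exponential variables. For $k\ge1$, we have $\PP(\Gamma_k>k)\ge\kappa$, and $\Var(\Gamma_k\wedge u)\ge\kappa k$ for all $u\ge k$.

The first of these bounds gives $\PP(Z>\ell wh)\le C\PP(S_M>h)\to0$. Let $Z'\le Z\wedge M$ be the number of $0\le j<M$ with $\tau_j>0$. The second bound and \eqref{eq:visit} give
\[
\Var(S_M\wedge h)\ge\kappa\,\EE[Z'\one_{\{Z\le\ell wh\}}]\ge\kappa M\bigl(\PP(\tau_0>0)-o(1)\bigr),
\]
as required.

Now suppose that $\lambda_\infty=0$, so that $\rho\ge2$, and put $S^K:=\sum_{0\le j<M}\tau_j\wedge K$. The variable $\tau_0$ is bounded in $L^{3/2}$. By Lemma \ref{lem:bm} and \eqref{eq:dav},
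\[
M^{-1}\Cov(S_M,S^K)\to\sum_{j\in\Z}\Cov(\tau_0^\infty,\tau_j^\infty\wedge K).
\]
The right-hand side tends to $D^{-2}$ as $K\to\infty$, by \eqref{eq:dav} for the limiting sequence. Fix $K$ for which it is positive. Replacing $S_M$ by $S_M\wedge h$ changes the covariance by at most $MK\,\EE[S_M-S_M\wedge h]\le CM^2h^{-1/2}\to0$. Since $\Var S^K\le CM$ by \eqref{eq:dav}, the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Put $F_L(t):=L^{-1}\EE[S_L\wedge t]$ and
\[
I(t):=p\int_{1/w}^tu^{-\alpha_n}\dd u=\rho\Lambda(\lambda_n)\frac\ell w\int_1^{wt}u^{-\alpha_n}\dd u.
\]
For all $L$ and $t$, we have
\begin{equation}\label{eq:sand}
F_1(t/L)\le F_L(t)\le F_1(t).
\end{equation}

We first show that $F_1(t)\sim I(t)$ whenever $t=t(n)\to\infty$. If $\lambda_\infty>0$, then $I(t)\to\infty$. If $\lambda_\infty=0$, then $\rho=1$, and $I(T)\to\Lambda(0)=1/D$ for fixed $T$. In both cases $I(t)\ge\kappa$, and $pt^{1-\alpha_n}=o(I(t))$ because $\alpha_n\to1$. For fixed $L$, \eqref{eq:tautail} and \eqref{eq:sand} therefore give $F_1(t)=F_L(t)+o(I(t))$. For fixed $T\ge L^{1/\eta}$, Proposition \ref{prop:tail} gives
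\[
F_L(t)=F_L(T)+\bigl(1+O(L^{-1}+\eps(T))\bigr)(I(t)-I(T))+O(1/T).
\]
If $\lambda_\infty>0$, then $F_L(T)-I(T)=o(I(t))$. If $\lambda_\infty=0$, this difference vanishes as $n\to\infty$ and then $T\to\infty$, by Lemma \ref{lem:bm}. Letting $n$, $T$ and $L$ tend to infinity in turn proves the claim.

Since $\log(\hat b/h)/\log M\to\infty$, the pigeonhole principle provides $t\in[Mh,\hat b]$ with $I(t)-I(t/M)=o(I(\hat b))$. For $L\in\{m,M\}$, \eqref{eq:sand} then gives $F_L(t)=I(t)+o(I(\hat b))$. Integrating \eqref{eq:T} from $t$ to $\hat b$, we conclude that $\hat a'\sim NI(\hat b)$.

We may replace $I(\hat b)$ here by $I(\hat s)$. This is trivial if $\lambda_\infty>0$. Otherwise $\alpha_n\ge1$ and $\hat b/\hat s\le C/p\le C\log\ell$, so $I(\hat b)-I(\hat s)\le C\log\log\ell/\log\ell\to0$. Since $w\hat s=(\rho\Lambda(\lambda_n)n)^{1/\alpha_n}$, a change of variables now gives \eqref{eq:an}. Finally, $\hat a'\ge\kappa N\gg\hat\sigma$, and
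\[
NI(\hat s)=\hat s\int_{1/(w\hat s)}^1u^{-\alpha_n}\dd u\gg\hat s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kks}]
Here $s_n=gn^{1/\alpha}$ and $\sigma_n=0$, so the first three cases follow from Theorem \ref{thm:main}. For the last two, we evaluate \eqref{eq:bn}.

If $\alpha=2$, then $S_M\wedge h$ is a $1$-Lipschitz function of $\sum_{0\le j<M}\tau_j\wedge h$. By \eqref{eq:dav} and \eqref{eq:tautail}, for small enough $\eps>0$,
\[
\Var(S_M\wedge h)\le C_\eps M\|\tau_0\wedge h\|_{2+\eps}^2\le C_\eps Mh^\eps=o(M\log N).
\]
Since $t_n\asymp\sqrt N$, \eqref{eq:V} gives $\hat b^2\sim Np\log N$, that is, $b_n^2\sim g^2n\log n$.

If $\alpha>2$, then $\tau_0$ has a finite moment of order greater than two, and $S_M-S_M\wedge t_n\to0$ in $L^2$ by \eqref{eq:T}. So $\hat b^2/N\to\sum_j\Cov(\tau_0,\tau_j)$. This sum is finite by \eqref{eq:dav}, and positive by Lemma \ref{lem:var}.
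\end{proof}

\appendix
\section{Homogenisation in a weak field}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
On a fixed time interval, the law of the walk is continuous in total variation at $\lambda=0$. We may therefore replace any $\lambda_n=0$ by a sufficiently small positive number. By a subsequence argument, we may also assume that \eqref{eq:meas} and Lemma \ref{lem:hom} hold almost surely with $L=n$, and that $\max_{|x|\le Kn}\Delta_x=o(n)$, for every $K$. Fix such an environment.

The limiting generator is $\mathcal Af=\frac D2e^{-2au}(e^{2au}f')'$, and $C_c^\infty(\R)$ is a core for it. By \cite[Theorems 1.6.1 and 4.2.11]{EK}, the quenched laws converge if, for each $f\in C_c^\infty(\R)$, there are bounded functions $f_n$ on $\omega$ with
\[
\sup_x|f_n(x)-f(x/n)|\to0,\qquad\sup_x|nw(n)\mathcal Lf_n(x)-\mathcal Af(x/n)|\to0.
\]

Let $f$ be supported in $(-K,K)$. Put $\varphi_n(y):=\mathcal Af(y/n)-\eps_n\one_{\{|y|\le Kn\}}$, with $\eps_n$ chosen so that $\sum_yc(y)\varphi_n(y)=0$. By \eqref{eq:meas}, $\eps_n\to0$. Let $z$ be the first site beyond $Kn$, and define
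\[
f_n(x):=-\frac1{nw(n)}\sum_yG(x,y)c(y)\varphi_n(y)=-\frac1{nw(n)}\sum_y\bigl(G(x,y)-G(x,z)\bigr)c(y)\varphi_n(y).
\]
The first expression shows that $nw(n)\mathcal Lf_n=\varphi_n$.

We estimate the second expression. If $x\ge z$, then $G(x,y)-G(x,z)=o(n)$ by \eqref{eq:flat}, so $f_n(x)=o(1)$. If $x<z$, then \eqref{eq:flat} lets us replace $G(x,z)$ by $G(x\wedge y,z)$ with an error $o(n)$. Lemma \ref{lem:hom}, \eqref{eq:meas} and $\rho\bar c\bar RD=2$ then give, uniformly in $x$,
\[
f_n(x)=-\int\Bigl(\int_{(x/n)\vee u}^Ke^{-2as}\dd s\Bigr)(e^{2au}f'(u))'\,\dd u+o(1)=f(x/n)+o(1).
\]
So the quenched laws converge, and averaging over the environment completes the proof.
\end{proof}

\end{document}
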